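# Levelling an edge of a Heegaard spine of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann and Thompson showed that a trivalent genus two Heegaard spine of $S^3$ in thin position has a level edge joining two distinct vertices, and asked for an analogue in higher genus. We prove one for bridge position. If a connected trivalent graph of any genus has exterior with compressible boundary, then each of its bridge positions is either perturbed or has a levellable edge joining two distinct vertices. Consequently, starting from any position, such an edge can be levelled without increasing the number of critical points.

## 1. Introduction

Fix the standard height function on $S^3$. A trivalent graph $\Gamma$ is in *normal form* if it is in Morse position and each vertex is a $\lambda$-vertex (two edge ends below it, one above) or a $Y$-vertex (the reverse). Vertices count as critical points: $\lambda$-vertices as maxima and $Y$-vertices as minima. An edge is *simple* if it is not a loop. The graph is a *Heegaard spine* if its exterior is a handlebody.

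The graph is in *bridge position* if some level sphere $\Sigma$, a *bridge sphere*, lies above all minima and below all maxima. It then meets each side of $\Sigma$ in an unknotted forest. A *bridge* is an arc in one of these forests with both ends on $\Sigma$. A *bridge disc* is a disc on the same side, bounded by a bridge and an arc of $\Sigma$, and otherwise disjoint from $\Gamma$.

An edge is *almost level* if $\Gamma$ is obtained by slightly tilting an embedding in which that edge lies in a level sphere. In a bridge position, an edge is *levellable* if an isotopy preserving $\Sigma$ leads to a bridge position in which it is almost level. The two positions have the same width and the same number of critical points.

### Previous results

Goda, Scharlemann and Thompson [GST] levelled an unknotting tunnel of a knot in minimal bridge position, allowing edge slides. Scharlemann and Thompson [ST, Theorems 3.1 and 3.3, Corollary 3.4] then proved, without slides, that a trivalent genus two Heegaard spine in thin position is in extended bridge position and has a levellable simple edge. They asked whether there is any analogous result in higher genus. Their proof rests on Morimoto's description of incompressible meridional planar surfaces, which is special to genus two.

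In higher genus the results I know are partial.

- If edge slides are allowed, thin position produces an unknotted cycle [ST0].
- Li [Li] and Taylor–Tomova [TT] analyse thin and bridge positions of general graphs, with an essential surface as one possible outcome. An application to levelling is announced in [TT].
- Ozawa [Oz] describes all bridge spheres of planar graphs, extending Otal's theorem on the unknot [Ot].

### New results

**Theorem A.** *Let $\Gamma\subset S^3$ be a connected trivalent graph whose exterior has compressible boundary, and let $\Sigma$ be any bridge sphere for $\Gamma$. Then one of the following holds.*

*(a) Some edge of $\Gamma$ is disjoint from $\Sigma$.*

*(b) Every edge meets $\Sigma$, and there are bridge discs on opposite sides that meet in exactly one point, which lies on $\Gamma$. At least one of the two bridges contains no vertex.*

*(c) Every edge meets $\Sigma$, and there are bridge discs on opposite sides that meet in one or two points, all on $\Gamma$. Each of the two bridges contains a vertex.*

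In case (b) we call the position *perturbed*. The perturbation can then be cancelled, lowering $|\Gamma\cap\Sigma|$.

**Theorem B.** *Let $\Gamma$ be as in Theorem A, for example a trivalent Heegaard spine of any genus $g\ge2$.*

1. *Every unperturbed bridge position of $\Gamma$ has a levellable simple edge. This includes every bridge position minimising $|\Gamma\cap\Sigma|$, and every thin position in the sense of [ST] that is a bridge position.*
2. *From any normal form, a simple edge can be made almost level by three kinds of move: raising maxima, isotopies between bridge positions that preserve the bridge sphere, and cancelling perturbations. None of these increases the number of critical points. If that number is already minimal, only the first two are needed.*

Compared with [ST], the genus is arbitrary, one compressing disc replaces the handlebody hypothesis, and the position need not be minimal. As in [ST], the edge is simple; a level loop is never an alternative outcome.

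Case (c) cannot be dropped from Theorem A, even for nonplanar spines. Join three points on one horizontal line to three points on a skew horizontal line by straight segments. This $K_{3,3}$ is a spine of the fibre of the $(3,3)$ torus link, so it is a Heegaard spine. A level between the lines is a bridge sphere meeting each edge once, so (a) and (b) fail.

Raising maxima can increase the width used in [ST]. Thus, for thin positions that are not bridge positions, I do not prove that an edge can be levelled at constant width. I also do not generalise the statement about extended bridge position.

The proof is an induction on $|\Gamma\cap\Sigma|$. A sweepout gives disjoint discs on opposite sides of $\Sigma$. We surger along such discs and cut the exterior along the resulting surface $Q$, chosen as simple as possible in the manner of Casson and Gordon [CG]. We never need to classify $Q$ or show that it is essential. Surgery along waves and cutting along level loops are adapted from [ST].

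## 2. Compression bodies

A circle in a surface is *essential* if it bounds no disc there. A proper arc is essential if it is not parallel into the boundary.

Let $R$ be a compact orientable surface, possibly disconnected, with no closed components. A *compression body* $W$ with *bottom* $R=R\times0$ is a connected orientable manifold obtained by attaching 1-handles to $R\times I$ along $R\times1$. We collapse $\partial R\times I$ to $\partial R$, so $\partial W$ is the union of $R$ and a *top* $S$. Such a description is a *handle structure*. A subset $A\times I$ is *vertical* if no 1-handle is attached to it.

A *compressing disc* of $W$ has boundary an essential circle in $S$. A *spanning surface* is a properly embedded surface of one of two kinds:

- a disc whose boundary consists of an arc in $S$ and an arc in $R$;
- an annulus joining a circle in $S$ to an essential circle in $R$.

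The intersection of any of these surfaces with $S$ is its *trace*, and its intersection with $R$ is its *base*. The endpoints of the base of a spanning disc are its *corners*.

We use three standard facts. See [CG, §1] and [La, §3]; the usual outermost arc proofs apply when $R$ has boundary.

- **(W1)** $R$ is incompressible. Cutting $W$ along compressing and spanning discs gives compression bodies and balls. If $W$ has no compressing disc, it is a product.
- **(W2)** Every spanning surface is vertical in some handle structure.
- **(W3)** Up to isotopy fixed on $R$, any two handle structures differ by sliding the ends of 1-handles along the top, possibly over other 1-handles.

The next lemma is the argument that amalgamation is well defined [La, Proposition 3.1].

**Lemma 1.** *Let $Z\subset R$ be a finite union of disjoint discs, each interior to $R$ or meeting $\partial R$ in an arc. Fix a copy of $Z\times I$ that is vertical in some handle structure. Let $V$ be a spanning surface whose base misses $Z$. After an isotopy of $V$ fixed on $R$, both $V$ and $Z\times I$ are vertical in one handle structure. Any compressing disc can also be isotoped off $Z\times I$.*

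*Proof.* Choose a second structure in which $V$ is vertical, and move its 1-handles off the discs lying over $Z$. Pass from the first structure to the second by (W3). Since $Z\times1$ is a union of discs, each sliding arc can be chosen to miss it, so the given $Z\times I$ stays vertical. The result differs from the second structure by an isotopy fixed on $R$, which we apply to $V$.

For a compressing disc, band it to $\partial R$ to obtain a spanning disc with a short base away from $Z$. Apply the first statement, and push the base back into $S$. ∎

## 3. The inductive statement

A *configuration* $(X,P,F)$ consists of:

- a compact connected 3-manifold $X\subset S^3$ with connected boundary;
- a properly embedded connected planar surface $P$, with $\partial P\ne\emptyset$, cutting $X$ into compression bodies $X_+$ (upper) and $X_-$ (lower), each with top $P$, and with bottoms $R_\pm=X_\pm\cap\partial X$;
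- a compact, possibly empty, subsurface $F\subset\partial X-\partial P$.

The circles of $\partial P\cup\partial F$ are *seams*. The closures of the components of $\partial X-(\partial P\cup F)$ are *regions*. We require:

- **(C1)** Each region is an annulus, or a pair of pants with at least one boundary circle in $\partial P$.
- **(C2)** No seam bounds a disc in $X$.

Initially $X$ will be the graph exterior and $F$ will be empty. Later $F$ records the surfaces along which we have cut. All statements below also hold with "upper" and "lower" exchanged.

The surfaces $R_\pm$ are planar. An essential circle in $P$ has circles of $\partial P$ on both sides, and no sphere in $X$ separates $\partial X$. Hence:

$$\text{No essential circle of } P \text{ bounds discs in both } X_+ \text{ and } X_-. \tag{1}$$

An *upper disc* is a compressing disc of $X_+$, or a spanning disc of $X_+$ whose base is an essential arc in a region. Its trace is essential, by (W1). Its *ends* are the circles of $\partial P$ that it meets, so there are zero, one or two. An essential arc in a pair of pants with both endpoints on one circle is a *wave*.

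A bridge may be cut short by $F$, so we need a more flexible substitute for a bridge disc. Let $p$ be a circle of $\partial P$. An *upper petal at $p$* consists of:

- a spanning disc of $X_+$ whose base $\alpha$ lies in a region and has both endpoints on $p$;
- an arc $\sigma\subset p$ between the corners, its *foot*, such that $\alpha\cup\sigma$ is essential in $\partial X$.

The base of a petal may be inessential. If an upper disc $D$ has distinct ends $p,q$, then the frontier of a thin neighbourhood of $D\cup q$ in $X_+$ is a petal at $p$, with a short foot around the corner of $D$. We call it the *frontier petal* of $D$.

A *good pair* is one of the following:

- **(G1)** disjoint upper and lower petals at the same circle, with disjoint feet;
- **(G2)** disjoint upper and lower discs with two common ends, whose bases lie in homeomorphic regions.

A *loop pair* consists of disjoint upper and lower discs with two common ends, one based in an annulus and the other in a pair of pants. These two regions form a once-punctured torus bounded by a seam.

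**Lemma 2.** *There is a good pair in each of the following situations. Here (C2) may be weakened to the assumption that seams are essential in $\partial X$.*

*(i) Disjoint upper and lower discs have exactly one common end $p$.*

*(ii) A compressing disc of $X_-$ has the same trace $c$ as a spanning annulus of $X_+$ with base $b$. Some region contains an arc $\gamma$ from a circle $p\subset\partial P$ to another boundary circle $q$, such that $b$ crosses $\gamma$ once and misses $q$.*

*Proof.* (i) Replace each disc having two ends by its frontier petal at $p$. A disc with one end has separating trace, so the other disc meets $p$ in only one of the two arcs between its corners. Take the other arc as its foot.

(ii) Choose a handle structure in which the annulus is vertical, with no 1-handle attached over $\gamma\cup q$. The vertical disc over the frontier of a thin neighbourhood of $\gamma\cup q$ in the region is an upper petal with a short foot. Its trace meets $c$ in two points, one on each side of $\gamma\times1$.

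Drag the short part of $c$ containing these points along $\gamma\times 1$ and across $p$ into $R_-$. The compressing disc becomes a spanning disc, disjoint from the upper petal, whose corners flank the upper foot. The long arc of $p$ serves as its foot. ∎

We will also use the following observation.

**(†)** Let $T$ be a pants region meeting $\partial F$. Given disjoint arcs in $T$ running from $\partial P$ to $\partial F$, there is an essential arc missing them, with endpoints on $\partial P$, that meets every circle of $T\cap\partial P$.

Indeed, if there are two such circles, take an arc joining them. If there is one, take the wave at that circle.

A *test disc* is a properly embedded disc $D\subset X$ such that $\partial D$ is essential in $\partial X$ and $\partial D\cap F$ is connected or empty. It is *taut* if $\partial D$ meets the seams minimally. Removing bigons makes any test disc taut. A taut test disc is *elementary* if either

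- it meets $P$ in a single arc and meets $F$, or
- it meets $P$ in a single circle and $\partial D\subset F$.

An elementary disc is thus the union of an upper or lower disc and a spanning surface on the other side whose base meets $F$.

**Proposition 3.** *A configuration with a test disc has a good pair or an elementary disc.*

## 4. Finding disjoint discs

The second half of the next proof is Gabai's sweepout argument [G], in a form similar to one in [TT] that is credited there to J. Johnson.

**Lemma 4.** *A configuration with a test disc has a good pair, an elementary disc, or disjoint upper and lower discs.*

*Proof.* Let $D$ be a taut test disc. By (C2), $\partial D$ does not lie in a region. Call an upper or lower disc *free* if its base misses $\partial D$.

Suppose first that there is no free upper disc. Compressing discs are free, so $X_+$ is a product. It is then a collar of $R_+$, and we may make $D\cap X_+$ vertical. There are two cases.

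*Some upper region $T$ contains an essential arc with endpoints on $\partial P$.* No arc of $\partial D\cap T$ has both endpoints on $\partial P$, since a parallel copy would be the base of a free disc. Likewise $\partial D\cap T$ is nonempty, and by (†) its arcs do not all run from $\partial P$ to $\partial F$. So some arc $\omega$ has both endpoints on $\partial F$.

It follows that $T$ is a pair of pants and that $\partial D$ is the union of $\omega$ and an arc in $F$. Since $R_+$ is planar, both endpoints of $\omega$ lie on one circle. Thus $\omega$ is a wave separating a circle $p\subset\partial P$ from the third circle of $T$. Lemma 2(ii) gives a good pair.

*No upper region contains such an arc.* By (C1), all upper regions are annuli with at most one circle in $\partial P$. The curve $\partial D$ does not lie in $R_-$, which is incompressible in $X$ because $X_+$ is a collar.

If $\partial D$ meets $\partial P$, every arc of $\partial D\cap R_+$ meets $F$, so there is exactly one such arc. Otherwise $\partial D\subset R_+$. It cannot then cross an annular region, since by planarity it would cross twice and meet $F$ in at least two arcs. So $\partial D\subset F$. In either event $D$ is elementary.

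We may now assume that there are a free upper disc $U$ and a free lower disc $L$. Shrinking $U$ towards its base, or to a small disc if its base is empty, shows that $D$ can be isotoped off $U$ by an isotopy fixed near $\partial X$. The same holds for $L$. Choose a generic isotopy $D_t$, fixed near $\partial D$, with $D_0\cap U=\emptyset=D_1\cap L$.

Whenever $D_t$ is transverse to $P$, some component of $D_t\cap P$ is the trace of an upper or lower disc. To see this, first remove the circles inessential in $P$ by surgery on $D_t$. Something remains, since $R_\pm$ is incompressible in $X_\pm$. If a circle remains, take an innermost one in the disc. Otherwise there are at least two outermost subdiscs, and one of them misses $F$. Its base is essential by tautness.

The intersection patterns just before and just after a tangency can be made disjoint in $P$: they are isotopic to the intersections of $P$ with the two push-offs of the tangent disc.

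Suppose every upper disc meets every lower disc. Then $D_0\cap P$ contains no lower trace, so it contains an upper trace. By the preceding paragraph this persists across every tangency. Hence $D_1\cap P$ contains an upper trace disjoint from $L$, a contradiction. ∎

## 5. Proof of Proposition 3

Throughout this section $(X,P,F)$ has a test disc and no good pair.

### 5.1 Cutting into pieces

A *reduction* is a pair $(\mathcal U,\mathcal L)$ of nonempty finite families of upper and lower discs, all pairwise disjoint, no two having parallel nonempty bases. By Lemma 2(i), a disc of $\mathcal U$ and a disc of $\mathcal L$ with a common end form a loop pair. No third disc has an end on either of their two circles, since it would also belong to a loop pair and would have a parallel base.

Cut the regions along the bases. A region that is cut falls into discs, called *tabs*, and annuli, called *sleeves*. One boundary circle of a sleeve is a seam, and the other is new.

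To *surger* $P$ along a family of discs, we compress or boundary-compress along them, cap each boundary circle that is inessential in $\partial X$ with a disc parallel to $\partial X$, and discard spheres. Put

$$P'=P\text{ surgered along }\mathcal U,\qquad Q=P\text{ surgered along }\mathcal U\cup\mathcal L .$$

The caps for $P'$ are parallel to the upper tabs. The caps for $Q$ are parallel to the tabs not belonging to loop pairs.

Each circle of $\partial Q$ is parallel to a seam, except that each loop pair contributes two parallel nonseparating curves in its punctured torus. If such a curve bounded a disc in $X$, banding two copies of the disc would give a disc bounded by a seam. Hence:

$$\text{No circle of }\partial Q\text{ bounds a disc in }X. \tag{2}$$

In particular, writing $|Q|$ for the number of components,
$$\kappa(Q)=|Q|-2\chi(Q)\ge0 .$$

A sphere discarded from $Q$ uses discs from only one of $X_\pm$. Otherwise a circle separating its upper discs from its lower discs would contradict (1). So each such sphere cuts off a ball in $X_+$ or $X_-$. By (1) and (2), the spheres discarded from $P'$ contain no trace of $\mathcal L$, so they are exactly the discarded spheres in $X_+$.

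The surface $Q$ divides $X$ into an upper and a lower side, whose components we call *pieces*. We describe the upper side $X'$; the lower side is symmetric.

To obtain $X'$ from $X_+$, remove neighbourhoods of $\mathcal U$ and of the upper tabs and balls used in forming $Q$. Then add the corresponding neighbourhoods in $X_-$. Push $Q$ slightly towards its lower side, so that $P'$ lies in $X'$ and misses $Q$.

Now $P'$ divides $X'$ into two parts. The upper part is what remains of $X_+$, and is a union of compression bodies by (W1). The lower part $W$ is built from a collar of $P'$ by attaching:

- 2-handles, for compressing discs of $\mathcal L$ and for the lower tabs used in $Q$;
- 3-handles, for the lower balls;
- neighbourhoods of spanning discs of $\mathcal L$, which do not change the topology.

So $W$ is also a union of compression bodies with top $P'$.

The closure of $P'-P$ consists of disjoint discs, each interior to $P'$ or meeting $\partial P'$ in an arc. All the attachments lie in $X_-$, away from these discs. Therefore

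$$W\cap X_+=Z\times I\text{ is vertical, with } Z \text{ as in Lemma 1, and the rest of }W\text{ lies in }X_-. \tag{3}$$

Cut $\partial X'$ along $\partial P'$ and remove $F\cup Q$. The components of $F$ in $X'$ all lie on the upper side. The upper regions are the uncut upper regions of $X$ and the upper sleeves. The lower regions are as follows.

- **(L1)** For each circle of $\partial P'$ not met by $\mathcal L$, an annulus joining it to $\partial Q$.
- **(L2)** For each lower region cut by $\mathcal L$ and not belonging to a loop pair, that region with its sleeves removed. This is a homeomorphic copy of the region. Its circles in $\partial P'$ are the circles of $\partial P$ in it that are met by $\mathcal L$.
- **(L3)** For each loop pair, a part of its punctured torus adjacent to its two circles of $\partial Q$. If the pair's upper region is the annulus, this part is an annulus. Otherwise it is a pair of pants whose third circle $d$ lies in $\partial P'$, and the base of the pair's lower disc is the wave at $d$.

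The set $Z$ misses the regions (L2), and misses those annuli (L1) whose circle in $\partial P'$ is an original circle of $\partial P$. It also misses the bases of $\mathcal L$, with one harmless exception: in an annulus (L3), the base ends on the upper tab, which lies in $Z$.

For a component $X^*$ of $X'$, put $P^*=P'\cap X^*$ and $F^*=(F\cup Q)\cap X^*$.

**Lemma 5.** *$(X^*,P^*,F^*)$ is a configuration, and $|\partial P^*|<|\partial P|$.*

*Proof.* The surface $P^*$ is connected because compression bodies have connected tops. Each component of $\partial X^*$ meets $\partial X$, since $Q$ has no closed components. If there were two, a push-off of one would separate $\partial X$ in $S^3$. So $\partial X^*$ is connected. Condition (C1) follows from the list of regions, and (C2) follows from (C2) for $X$ and (2).

The first surgery along $\mathcal U$ has essential trace. It either merges two boundary circles, or separates $P$ into two surfaces that each have fewer boundary circles than $P$. Later surgeries never increase the number on a component. ∎

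**Lemma 6.** *Some piece has a test disc.*

*Proof.* Choose a test disc $D$ for $X$, transverse to $Q$, minimising $(|\partial D\cap\partial Q|,|D\cap Q|)$ lexicographically. Circles of $D\cap Q$ are essential in $Q$, since the others could be removed by surgery. If there is a circle, an innermost subdisc of $D$ is a test disc for a piece. If $D\cap Q=\emptyset$, then $D$ itself is one. In both cases its boundary is essential because of (2).

Otherwise choose an outermost subdisc missing $F$. Its boundary is $\alpha\cup\beta$, with $\alpha\subset\partial X$ and $\beta\subset Q$. If $\alpha\cup\beta$ bounded a disc in the boundary of its piece, that disc would meet $\partial Q$ in a single arc. Then $\alpha$ would be parallel into $\partial Q$ through a disc in $\partial X-F$, contradicting minimality. So the subdisc is a test disc. ∎

### 5.2 Returning from a piece

Fix an upper piece $X^*$, and from now on write $W$ for $W\cap X^*$.

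**Lemma 7.** *The piece $X^*$ has no good pair. If it has an elementary disc missing $Q$, then $X$ has an elementary disc.*

*Proof.* We use the following move. Let $A\subset W$ be a compressing or spanning disc whose base misses $Z$. Let $B$ be a disjoint disc on the upper side of $P^*$ whose corners miss $Z\times1$. By Lemma 1, an isotopy of $X^*$ preserving $P^*$ and fixed on $\partial X^*$ moves $A$ off $Z\times I$. An isotopy supported near $Z\times1$ then moves the trace of $B$ off those discs. By (3), $A$ and $B$ are now disjoint discs properly embedded in $X_-$ and $X_+$, with unchanged bases.

Suppose $X^*$ has a pair of type (G2). Its lower region has two circles in $\partial P^*$, so it is of type (L2), and both circles belong to $\partial P$. The upper region contains both, so it is not a sleeve. The move gives a pair of type (G2) in $X$, a contradiction.

Suppose $X^*$ has a pair of type (G1). If it is at an original circle of $\partial P$, the lower base misses $Z$, and the move gives a good pair in $X$.

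Otherwise it is at the new circle $d$ of an upper sleeve. This circle alternates between arcs of $\partial P$ and arcs of $Z\times 1$. Slide one upper corner along the upper foot to make that foot short. There are two cases.

- *The lower base is inessential.* It is then parallel to the complement of its foot. Slide its corners next to the upper corners, and make the base short. Rotate $d$ so that this base and the upper foot lie along an arc of an original circle $p\subset\partial P$. Apply the move. We obtain petals at $p$ in $X$, the upper with its short foot and the lower with the long foot. This is a good pair.

- *The lower base is essential.* It is then the wave in a pants region (L3). Isotope it to the base of the lower disc of that loop pair, which joins circles $p,q\subset\partial P$. Its endpoints divide $d$ into two arcs, each containing an arc of $p$. Slide the upper foot into $p$ and apply the move. We obtain an upper petal at $p$ and a lower disc with ends $p,q$ that misses the petal and its foot. Replacing the lower disc by its frontier petal at $p$ gives a good pair.

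These contradictions prove the first statement.

Now let $D$ be an elementary disc of $X^*$ missing $Q$. It meets $F$ on the upper side, so $A=D\cap W$ is a lower disc of $X^*$. The base of $A$ is empty, lies in a region (L2), or is the wave in a region (L3). So we may assume that it misses $Z$.

Move $A$ off $Z\times I$, carrying the rest of $D$ along. By (3), $D$ now meets $P$ in a single arc or circle. In the circle case $\partial D$ is essential in $F$. In the arc case each arc of $\partial D$ in $F$ or in a region of $X$ is essential; in particular, an arc spanning a sleeve joins distinct circles of the original region. Hence $D$ is an elementary disc for $X$. ∎

**Lemma 8.** *If $X^*$ has an elementary disc meeting $Q$, then some reduction has smaller $\kappa$.*

*Proof.* Write the disc as $U\cup V$, where $U$ is an upper disc of $X^*$ and $V\subset W$ is a spanning surface with base $b$. Then $\beta=b\cap Q$ is an essential arc or circle in $Q$.

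*Step 1: positioning $b$.* If $b$ is closed, or both its ends run through annuli (L1), then $b$ misses the bases of $\mathcal L$.

Otherwise an end of $b$ runs through a lower pants region $T$ of $X^*$. By (†) and (W2), there is a lower disc of $X^*$, based in $T$, that is disjoint from $V$ and shares an end with $U$. By Lemmas 7 and 2(i), this disc and $U$ form a loop pair. So $T$ has two circles $p,q$ in $\partial P^*$, it is of type (L2), and $b$ runs from $p$ to $q$.

In this case the bases of $\mathcal L$ in $T$ meet both $p$ and $q$. Waves at $p$ and at $q$ intersect, so these bases consist of an arc from $p$ to $q$ and possibly one wave. We can make $b$ miss the arc from $p$ to $q$.

Let $\mathcal A$ be the set of nonempty bases of discs of $\mathcal L$ in $W$, omitting this wave if it occurs. In all cases $b$ misses $\mathcal A$. We may also isotope $b$ off the discs $Z$.

*Step 2: choosing new lower discs.* By Lemma 1, choose a handle structure on $W$ in which $V$ and $Z\times I$ are vertical. We may assume that no 1-handle is attached over $\mathcal A$. Form $\mathcal L_1$ from $\mathcal L$ by replacing its discs in $W$ with the cocores of the 1-handles and the vertical discs over $\mathcal A$.

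By (3), these are lower discs of $X$, disjoint from $\mathcal U$ and from $U$. (For a base ending on an upper tab, the two vertical sides of its disc lie in $P$.)

The family $\mathcal L_1$ is nonempty. If a replaced disc had nonempty base, then $\mathcal A\neq\emptyset$. If a replaced disc was a compressing disc, its trace is essential in $P^*$ by (1), so $W$ has a 1-handle.

The trace of $U$ lies in $P$. Its base, if nonempty, lies in an uncut region or spans a sleeve. So $U$ is an upper disc of $X$, and its base is not parallel to a base of $\mathcal U$. Thus $(\mathcal U\cup\{U\},\mathcal L_1)$ is a reduction. Let $Q_1$ be its surface.

*Step 3: counting.* Compressing $P^*$ along the cocores gives a copy of the bottom of $W$. Cutting along $\mathcal A$ and removing tabs reduces the lower regions to collars of $\partial Q$. Hence surgery along $\mathcal U\cup\mathcal L_1$ gives a copy of $Q$, in which the trace of $U$ corresponds to $\beta$. So $Q_1$ arises from $Q$ in one of three ways.

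- We compress along the essential circle $\beta$. Then $\chi$ rises by 2 and $|Q|$ by 1.
- We cut along the arc $\beta$, with no capping. Then $\chi$ rises by 1 and $|Q|$ by at most 1.
- We cut along $\beta$ and cap the resulting circle. This happens when $U$ is based in an annulus and $b$ ends in annuli (L1), so $\beta$ joins distinct circles. Either $\chi$ rises by 2 with $|Q|$ unchanged, or an annulus component becomes a sphere and is discarded.

In each case $\kappa(Q_1)<\kappa(Q)$. ∎

*Proof of Proposition 3.* Induct on $|\partial P|$. Suppose there is neither a good pair nor an elementary disc. By Lemma 4 a reduction exists. Choose one minimising $\kappa(Q)$.

By Lemma 6 some piece has a test disc, and by symmetry we may assume that it is an upper piece. By Lemma 5 and induction, this piece has a good pair or an elementary disc. Lemma 7 excludes a good pair, and also an elementary disc missing $Q$. Lemma 8 excludes an elementary disc meeting $Q$. This is a contradiction. ∎

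## 6. Proofs of the theorems

We need Haken's lemma in the relative form of [CG, Lemma 1.1]. Suppose $X$ is the union of two compression bodies along their common top $P$, and one of the bottoms is compressible in $X$. Then that bottom has a compressing disc in $X$ meeting $P$ in a single circle.

*Proof of Theorem A.* Assume that every edge meets $\Sigma$. Let $X$ be the exterior of $\Gamma$, and put $P=\Sigma\cap X$ and $F=\emptyset$. The exterior of an unknotted forest in a ball is a compression body, so $P$ splits $X$ as required. Each component of $\Gamma-\Sigma$ has at most one vertex, so (C1) holds. The seams are meridians, and are essential in $\partial X$.

We claim that there is a good pair. If (C2) holds, a compressing disc for $\partial X$ is a test disc. No elementary disc exists when $F=\emptyset$, so Proposition 3 gives a good pair. If (C2) fails, then $R_+$ is compressible in $X$, and Haken's lemma gives a compressing disc meeting $P$ in one circle. Its boundary is parallel to a boundary circle of its region, so Lemma 2(ii) gives a good pair.

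An upper or lower disc with two ends extends across the neighbourhood of $\Gamma$ to a bridge disc. In a pair of type (G2) the regions cannot both be annuli, since $\Gamma$ is connected and has a vertex. So such a pair gives (c).

Consider a pair of type (G1) at $p$. The trace of each petal separates $P$, and the two sides containing the feet are disjoint.

For each petal, the part of its region between its base and its foot is not a disc, so it contains another circle of $\partial P$. Join the foot to that circle by an arc missing the base, and take a spanning disc over this arc. Innermost circle and outermost arc surgeries, using subdiscs of the petal away from its base, make this disc disjoint from the petal without changing its base. Its trace then lies on the side containing the foot.

We obtain disjoint upper and lower discs, each with two ends, having only the end $p$ in common. The corresponding bridge discs meet in one point of $\Gamma$. So (b) or (c) holds. ∎

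*Proof of Theorem B.* (1) Apply Theorem A.

In case (a), let $e$ be an edge lying above $\Sigma$, say. It lies in a forest, so it is simple. It is monotone or has one interior maximum. Raise its lower end, or both ends, along $e$, dragging the descending edges behind, until $e$ is very short. It can then be made almost level. This takes place above $\Sigma$ and creates no critical points.

In cases (b) and (c), use the two bridge discs to push their bridges close to $\Sigma$, keeping $\Sigma$ fixed. What remains on each side is still an unknotted forest. So we obtain a bridge position in which the two discs are vertical and the two bridges contain the lowest maximum and the highest minimum. If a bridge contains a vertex, that vertex is its only critical point.

In case (c), the edge through a common point of the discs joins the upper vertex to the lower vertex, so it is simple. It is almost level: flattening it along the two discs puts it in $\Sigma$. If the discs have two common points, we flatten the whole two-edge cycle.

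In case (b), the two bridges form a zigzag, which we straighten. If neither contains a vertex, a maximum and a minimum cancel, and $|\Gamma\cap\Sigma|$ drops by 2. If, say, the upper bridge contains a vertex, a $\lambda$-vertex and a minimum are replaced by one $Y$-vertex, and $|\Gamma\cap\Sigma|$ drops by 1. In both cases the result is a bridge position with fewer critical points. Hence minimal bridge positions are unperturbed.

The width of [ST] sums the number of points of $\Gamma$ in a level just below each critical point, with weight 1 at vertices and weight 2 elsewhere. For a bridge position with $n=|\Gamma\cap\Sigma|$, having $y$ vertices of type $Y$ and $l$ of type $\lambda$, this sum is
$$n^2+\tfrac12(y-l).$$
Cancelling a perturbation lowers $n^2$ by at least 5, since $n\ge3$, and changes the second term by at most 1. So a thin position that is a bridge position is also unperturbed.

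(2) Suppose some edge ascends monotonically from a $\lambda$-vertex to a $Y$-vertex. Raise the $\lambda$-vertex along it until this simple edge is almost level.

Otherwise the upper edge at each $\lambda$-vertex ascends to another maximum. Raise the maxima above all the minima, one at a time, starting with the highest. A maximum interior to an edge is raised along an ascending arc in the complement of $\Gamma$. A $\lambda$-vertex is raised along its upper edge, whose next maximum has already been raised.

This gives a bridge position with the same number of critical points. Cancel perturbations until none remains, and apply (1). ∎
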